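\documentclass[11pt,oneside]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{A Direct Lower Bound for Multiserver Convex Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bubeck, Rabani and Sellke proved that for $k,d\ge 2$ no online algorithm, randomized or
not, is competitive for chasing convex bodies in $\RR^d$ with $k$ servers. Their proof
passes through two reductions and rests on a lower bound for the randomized $k$-server
problem on the line. We give a short proof that uses no earlier lower bound, no reduction
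and no recursive construction. The requests are segments and triangles, presented in
independent and identically distributed rounds. Every online algorithm pays at least $1/3$
per round in expectation, while the offline cost per round can be made as small as we wish.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
In convex body chasing~\cite{FL93}, a single server has to enter each of a sequence of
convex sets, revealed one at a time. In the $k$-server problem~\cite{MMS90}, the requests
are points, and any of $k$ servers may attend to them. Both problems charge for distance
traveled, and both have competitive algorithms. For convex bodies in $\RR^d$ the ratio
$O(d)$ is attainable~\cite{AGGT20,Sel20}. Bubeck, Rabani and Sellke~\cite{BRS21} combined
the two models into \emph{$k$-chasing}, where the requests are convex and there are $k$
servers. They found an $O(k)$-competitive algorithm for $d=1$. Their main lower
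bound~\cite[Theorem~2.2]{BRS21} says that nothing of the kind is possible once $k,d\ge 2$.
That theorem is the subject of this paper.

The proof in~\cite{BRS21} has three layers. Two servers in the plane simulate one server
chasing unions of two intervals. That problem in turn simulates the $(n-1)$-server problem
on $n$ equally spaced points. Finally, the randomized competitive ratio of the last problem
tends to infinity with $n$. This last fact carries most of the difficulty, and is quoted
from Karloff, Rabani and Ravid~\cite{KRR94}. It has been sharpened
since~\cite{BKRS92,BCR23}, but the proofs known to us all build the hard input recursively
and follow the online algorithm through the levels of the recursion.

\paragraph{Our results.}
We prove the same theorem, for all $k,d\ge 2$ and for randomized algorithms against an
oblivious adversary, with all three layers replaced by one explicit random input. Each round
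of the input is determined by a number $Y$ whose tail $\Pr[Y\ge y]$ is about $1/y$. An online
algorithm whose servers stand at scale $a$ is forced to move a distance of order $a$ with
probability of order $1/a$. It therefore pays a constant per round wherever it stands, and
its analysis involves a single round. The offline player exploits unusually long stretches
in which $Y$ stays small. These are rare at any one scale, but most rounds begin such a
stretch at \emph{some} scale. Like the original theorem, our statement is qualitative. We do
not try to match the growth rates that~\cite{BKRS92,BCR23} give for the ratio on finite
point sets.

Several ingredients are borrowed. The parallel segments, the mirrored pair of bodies between
them, and the use of distant requests to occupy spare servers come from~\cite{BRS21}. Our
triangles are degenerate cases of the quadrilaterals used there. Points at widely differing
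scales are a source of hardness already in the superincreasing spaces of~\cite{KRR94}.
Averaging over a random input is the easy direction of Yao's principle~\cite{Yao77}, and
independent requests give the classical lower bound for uniform metrics~\cite{BLS92}. The
greedy covering of time by good stretches is the device in the proof of the ergodic theorem
by Katznelson and Weiss~\cite{KW82}. The new ingredient is the heavy-tailed input, which
removes the recursion. No result from these papers is used below.

\section{Chasing Convex Bodies with $k$ Servers}

There are $k$ servers in Euclidean space $\RR^d$, starting from an arbitrary fixed
configuration. A request is a nonempty compact convex set. After seeing it, and before seeing
the next one, an online algorithm must move its servers so that at least one of them lies in
the set. We write $\ALG(\sigma)$ for the total distance it travels on a request sequence
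$\sigma$, and $\OPT(\sigma)$ for the least distance needed when $\sigma$ is known in advance.
A randomized algorithm is \emph{$C$-competitive against an oblivious adversary} if there is a
constant $\beta$ such that
\begin{equation}\label{eq:comp}
\E[\ALG(\sigma)]\le C\cdot\OPT(\sigma)+\beta
\qquad\text{for every finite sequence }\sigma .
\end{equation}

\begin{thm}[Bubeck, Rabani and Sellke~\cite{BRS21}]\label{thm:main}
Let $k,d\ge 2$ and $C<\infty$. No randomized online algorithm for $k$-chasing convex bodies
in $\RR^d$ is $C$-competitive against an oblivious adversary.
\end{thm}

The theorem covers $k$-chasing of convex functions too, since a body can be encoded as the
function that vanishes on it and is infinite elsewhere.

The idea is easiest to see for one server on the line, with nonconvex requests. In each
round, request $[1,n]$ and then $\{0\}\cup[Y,\infty)$. An online server at $a\in[1,n]$ has to
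travel at least $a$ whenever $Y\ge 2a$, which happens with probability about $1/(2a)$. An
offline server that foresees $Rm$ rounds with $Y\le m\le n$ can sit them out at the point
$m$, and its trip from $0$ and back costs only $2/R$ per round. Section~\ref{sec:calm} shows
that such stretches are almost always available. Section~\ref{sec:proof} runs the argument
in the plane, with two triangles in place of the nonconvex request.

\subsection{Calm stretches are common}\label{sec:calm}

Let $Y_t=\lceil 1/U_t\rceil$, where $U_1,U_2,\dots$ are independent and uniform on $(0,1)$.
Then
\begin{equation}\label{eq:tail}
\Pr[Y_t\ge y]\ge\frac1y\quad\text{for real }y\ge1,
\qquad\qquad
\Pr[Y_t\le m]=1-\frac1m\quad\text{for integer }m\ge1 .
\end{equation}
Fix an integer $R\ge1$. For an integer $m\ge2$, call a time $t$ \emph{$m$-calm} if the $Rm$
values $Y_t,\dots,Y_{t+Rm-1}$ are all at most $m$.

\begin{lemma}\label{lem:calm}
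There is an integer $n\ge2$, depending only on $R$, such that each time $t$ is $m$-calm for
some $m\in\{2,\dots,n\}$ with probability at least $1-1/R$.
\end{lemma}

\begin{proof}
The probability does not depend on $t$, so take $t=1$. We search for a suitable $m$ by
successive trials, starting with $m=2$. A trial reveals those of $Y_1,\dots,Y_{Rm}$ that are
still hidden, and succeeds if time $1$ is $m$-calm. After a failure, we raise $m$ to the
largest value revealed so far and try again.

When a trial begins, all revealed values are at most $m$, and the hidden ones are independent
of the search so far. So, whatever happened earlier, the trial succeeds with probability at
least $(1-1/m)^{Rm}\ge 4^{-R}$. Hence almost surely some trial succeeds. The events ``time
$1$ is $m$-calm for some $m\le n$'' therefore increase, as $n\to\infty$, to an event of
probability $1$. One of them has probability at least $1-1/R$.
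\end{proof}

\subsection{Segments and triangles are already hard}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an algorithm satisfies~\eqref{eq:comp}. Choose an integer $R>24C$, take $n$ from
Lemma~\ref{lem:calm}, and put $H=2n$. All requests will lie in one coordinate plane of
$\RR^d$, whose points we write as $(u,v)$. For $0\le i<k$ and $0\le y\le H$, define the
segments and (possibly degenerate) triangles
\begin{align*}
L_i&=[1,n]\times\{iH\},\\
A(y)&=\conv\{(0,0),\,(y,H),\,(H,H)\},\\
B(y)&=\conv\{(0,H),\,(y,0),\,(H,0)\};
\end{align*}
see Figure~\ref{fig}. Let $y_t=\min(Y_t,H)$. \emph{Round $t$} consists of the requests
\[
L_0,\ L_1,\ \dots,\ L_{k-1},\ A(y_t),\ B(y_t),
\]
in this order. Let $\sigma_T$ be the sequence formed by the first $T$ rounds. It is drawn
independently of the algorithm's random choices, and it takes finitely many values.

\begin{figure}[ht]
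\centering
\begin{tikzpicture}[scale=0.95]
  \draw[gray,dotted] (0,0) rectangle (4,4);
  \filldraw[fill=gray!30] (0,0)--(2.6,4)--(4,4)--cycle;
  \draw[dashed] (0,4)--(2.6,0)--(4,0)--cycle;
  \draw[line width=1.8pt] (0.3,0)--(2,0);
  \draw[line width=1.8pt] (0.3,4)--(2,4);
  \fill (1.2,0) circle (2.6pt) node[below=2pt] {$p_0$};
  \fill (0.8,4) circle (2.6pt) node[above=2pt] {$p_1$};
  \node[above] at (1.7,0) {$L_0$};
  \node[below] at (1.7,4) {$L_1$};
  \node[left] at (0,0) {$(0,0)$};
  \node[left] at (0,4) {$(0,H)$};
  \node[above] at (2.6,4) {$(y,H)$};
  \node[below] at (2.6,0) {$(y,0)$};
  \node[right] at (4,4) {$(H,H)$};
  \node[right] at (4,0) {$(H,0)$};
  \node at (2.85,3.5) {$A(y)$};
  \node at (2.85,0.5) {$B(y)$};
\end{tikzpicture}
\caption{One round for $k=2$. The triangle $A(y)$ is shaded and $B(y)$ is dashed. To reach
$A(y)$ along its own line, the lower server must retreat to $u=0$, or the upper server must
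advance to $u=y$. For $B(y)$ the roles are exchanged.}
\label{fig}
\end{figure}

\medskip\noindent\textbf{The online cost.}
We claim that every round costs at least $1/3$ in expectation. Fix the algorithm's random
choices and $Y_1,\dots,Y_{t-1}$. This determines how the segments of round $t$ are served,
while $Y_t$ keeps its distribution. For each $i$, pick a server that lies in $L_i$ when $L_i$
is served, and let $p_i\in L_i$ be its position at that moment. If some server is picked
twice, it travels at least $H\ge1$ in this round, and the claim holds.

Otherwise each of the $k$ servers is picked once. Whichever of them serves a triangle
$\Delta$ in this round has to get there from one of the points $p_i$, so the round costs at
least $\min_i\dist(p_i,\Delta)$. Write $p_0=(a,0)$ and $p_1=(b,H)$, and suppose that
$a\ge b$. Since $2\le 2a\le H$, \eqref{eq:tail} shows that $y_t\ge 2a$ with probability at
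least $1/(2a)$. In that event the three affine functions
\[
v-u,\qquad\quad u-\frac{2a}{H}\,v,\qquad\quad H-v
\]
are nonnegative at the vertices of $A(y_t)$, and hence on all of $A(y_t)$. The first equals
$-a$ at $p_0$. The second equals $b-2a\le-a$ at $p_1$. The third is at most $-H\le -a$ at
each $p_i$ with $i\ge2$. All three are $\sqrt2$-Lipschitz, so every $p_i$ is at distance at
least $a/\sqrt2$ from $A(y_t)$. The expected cost of the round is therefore at least
\[
\frac1{2a}\cdot\frac a{\sqrt2}>\frac13 .
\]
If $b>a$, the same argument applies to $B(y_t)$, with $a$ and $b$ exchanged and with $v$
replaced by $H-v$ in the first two functions. This proves the claim, and so
\begin{equation}\label{eq:alg}
\E[\ALG(\sigma_T)]\ge T/3 .
\end{equation}

\medskip\noindent\textbf{The offline cost.}
Let $X(m)$ be the configuration with servers at $(m,0)$, at $(m,H)$, and at $(1,iH)$ for
$2\le i<k$. Then $X(0)$ meets both triangles of every round. For $1\le m\le n$, the
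configuration $X(m)$ meets all the segments, and it also meets $A(y)$ and $B(y)$ whenever
$y\le m$. A trip from $X(0)$ to $X(m)$ and back costs $4m$.

The offline player first moves to $X(0)$, at a cost $c$ that does not depend on $T$.
Whenever it is at $X(0)$ and the next round to be served is $t\le T$, it acts as follows.
\begin{enumerate}
\item If $t$ is $m$-calm for some $m\in\{2,\dots,n\}$, it moves to $X(m)$ for the least such
$m$. It stays there during rounds $t,\dots,t+Rm-1$, or until the input ends, and then returns
to $X(0)$. This serves all these rounds at cost $4m$.
\item Otherwise, it serves the segments of round $t$ from $X(1)$ and returns to $X(0)$ for
the triangles. This costs $4$.
\end{enumerate}
The stretches $\{t,\dots,t+Rm-1\}$ used in the first case are disjoint subsets of
$\{1,\dots,T+Rn\}$, and each costs $4/R$ times its length. Together they cost at most
$4T/R+4n$. By Lemma~\ref{lem:calm}, the expected number of times $t\le T$ that are not
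$m$-calm for any $m\le n$ is at most $T/R$, and the second case occurs only at such times.
Hence
\begin{equation}\label{eq:opt}
\E[\OPT(\sigma_T)]\le 8T/R+4n+c .
\end{equation}

\medskip
Averaging~\eqref{eq:comp} over $\sigma_T$ and inserting \eqref{eq:alg} and \eqref{eq:opt}
gives $T/3\le C\,(8T/R+4n+c)+\beta$ for every $T$. Dividing by $T$ and letting $T\to\infty$
yields $R\le24C$, contrary to the choice of $R$.
\end{proof}

As in~\cite{BRS21}, we have allowed requests with empty interior, but this is inessential.
Replace each request by its closed $\delta$-neighborhood in $\RR^d$, with
$\delta=1/(12(k+2))$. The offline cost does not increase. An online algorithm for the
enlarged requests can serve the original ones by a detour of length at most $2\delta$ per
request, that is, at most $1/6$ per round. By~\eqref{eq:alg} it must then pay at least $T/6$
in expectation, and the proof goes through with $R>48C$.

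\end{document}
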